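\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsfonts,amsmath,cite,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ic}{\mathbin{\square}}

\begin{document}
\title{Distributed Detection over Finite-Alphabet Links:\\ How Topology Determines the Error Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much each link of a network must carry if the probability of detection error is to decay exponentially in the number $n$ of sensors. Protocols may use node-dependent rules, randomization and any number of rounds of feedback. For trees we give a complete answer under the Bayesian criterion. With link alphabets of order $w$, the best exponent is the Chernoff information multiplied by the largest fraction of sensors whose routes to the root merge only $O(w)$ times each. In particular, no finite alphabet gives exponential decay on trees of bounded degree. On regular trees the error probability is $\exp(-n^{1-\Theta(1/w)})$, which settles questions of Kanoria and Montanari. A tandem needs $\log_2 n+O(1)$ bits per link for a positive Bayesian exponent and $\log_2\log n+O(1)$ bits for a positive Neyman-Pearson exponent, which settles the cases left open by Tay, Tsitsiklis and Win. Cycles change the answer: on every network with a polynomial isoperimetric inequality, including square grids and expanders, a bounded number of bits per link comes arbitrarily close to the centralized exponent. The converses rest on a quantitative reverse Brunn-Minkowski inequality for staircases.
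\end{abstract}
\begin{IEEEkeywords}
Distributed detection, error exponent, interactive communication, tree network, tandem network, isoperimetry.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{A}{detector} that sees $n$ independent observations errs with a probability that is exponentially small in $n$. A basic question in distributed detection is whether this remains true when the observations are spread over a network whose links carry finitely many bits. It remains true in the parallel network \cite{Tsitsiklis1988} and in trees of bounded height \cite{TayTrees,TayBayes}. Zhu and Chen \cite{ZhuChen} showed that repeated one-bit exchanges attain the centralized exponent on every connected network. They did not bound the number of exchanges, and conjectured from a Gaussian experiment that their algorithm needs $O(m\log n)$ bits on average in a network with $m$ links. Kanoria and Montanari \cite{KM} asked which networks allow exponential decay with a finite message alphabet, and described the question as wide open. The known obstructions are as follows.
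\begin{enumerate}[a)]
\item In a tandem with binary messages, the Bayesian error probability decays subexponentially. This is a theorem of Tay, Tsitsiklis and Win \cite{TayTandem}, who left open both larger alphabets and general strategies under the Neyman-Pearson criterion.
\item In a regular tree, decay is subexponential for binary messages. For $w$-ary messages this is known when all internal nodes use the same rule and that rule is irreducible \cite{KM}. Writing the error probability as $\exp(-n^\rho)$, that work places $1-\rho$ between $e^{-O(w)}$ and $O(1/w)$. It asks for the true behavior, and lists as open the cases of node-dependent rules, observations at internal nodes, slowly growing degrees and graphs with cycles. Another $w$-ary scheme is given in \cite{Zhang}.
\item For worst-case inputs, a deterministic one-pass algorithm needs $\Omega(\log n)$ bits to count $n$ bits approximately \cite{Ajtai,Wang}. The potential function of Wang \cite{Wang} is the closest precursor of our method. These results involve neither noise, branching nor feedback.
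\end{enumerate}
Cut-set bounds, which are tight for exact threshold computation on trees \cite{Kowshik}, do not help here. One bit across any single cut is enough for exponential decay, so a converse has to accumulate small losses over many cuts.

We prove such a converse for arbitrary interactive protocols and show that it is tight on every tree. Let $E(G,w)$ be minus the logarithm of the least Bayesian error probability on a network $G$ when the whole conversation on each link takes at most $w$ values. For a tree, let $N(h)$ be the largest number of sensors that can be selected so that each of their routes to the root passes at most $h$ points where selected routes merge. Let $C$ be the Chernoff information. \emph{Our main result, Theorem~\ref{thm:MAP}, is that for every $\epsilon>0$ there is an $L$ such that
\begin{equation}\label{eq:main}
C\,N(w/L)-\epsilon n\;\le\;E(G,w)\;\le\;C\,N(Lw)+\epsilon n
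\end{equation}
for every tree with $n\ge L$ sensors and every $w\ge2$.} The two observation laws need only be distinct and mutually absolutely continuous. The upper bound applies to nested cuts in any network. We also obtain the following.
\begin{itemize}
\item Under a constant type-I constraint, alphabets of size $O(\log n)$ approach Stein's exponent on every connected network of sensors, and a tandem needs size $\Omega(\log n)$ for any positive exponent (Theorem~\ref{thm:NP}).
\item Under a moment condition, $1-\rho=\Theta(1/(w\log k))$ on the $k$-ary tree, and $\rho=1/2$ on the tandem for every fixed $w\ge5$ (Theorem~\ref{thm:rates}).
\item If every cut with at least $s$ nodes on each side has $\Omega(s^\gamma)$ links for some $\gamma>0$, a bounded number of bits per link approaches the centralized exponent (Theorem~\ref{thm:cycles}). A square grid therefore allows exponential decay with a finite alphabet, although none of its spanning trees does.
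\item On the $k\times q$ grid with $k\le q$, the total number of bits needed for any exponent in $(0,C)$ is $\Theta(n+q\log q)$ (Corollary~\ref{cor:bits}).
\end{itemize}

Section~\ref{sec:pre} gives the model and some standard facts. Section~\ref{sec:round} reduces a protocol to a summation with rounding and bounds what such a summation can do. Section~\ref{sec:opt} derives the optimal performance under three criteria, and Section~\ref{sec:rates} treats subexponential rates. Section~\ref{sec:cycles} considers networks with cycles, and Section~\ref{sec:conc} lists what remains open.

\section{Problem and Preliminary}\label{sec:pre}
\subsection{Problem Statement}
The network $G$ is a finite connected undirected graph with node set $V$, $m$ links and a root $o$. A set $U\subseteq V$ of $n$ nodes are sensors, and the other nodes are relays. The observations $y_u$, $u\in U$, are i.i.d.\ with law $P_1$ under $H_1$ and $P_2$ under $H_2$. The two laws are distinct and mutually absolutely continuous, and $\ell=\log(dP_1/dP_2)$ is the log-likelihood ratio. Logarithms are natural unless a base is shown. A \emph{tandem} is a path all of whose nodes are sensors.

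A \emph{protocol} runs for finitely many synchronous rounds. In each round, each node sends each neighbor a possibly empty message, which is a measurable function of its observation and of what it has received. At the end the root decides. The \emph{transcript} of a link is the round-by-round list of the messages that cross it in either direction, empty ones included. Each link $e$ has a budget $w_e$, fixed in advance, and its transcript may take at most $w_e$ values. We say that the link carries $\log_2w_e$ bits. The protocol is \emph{$w$-ary} if $w_e\le w$ for all $e$. One-way strategies with $w$-valued messages are $w$-ary, and $K$ iterations of one-bit consensus form a $4^K$-ary protocol. Announcing the decision to all nodes costs one more bit per link.

Let $\alpha$ be the probability of deciding $H_2$ under $H_1$, and $\beta$ that of deciding $H_1$ under $H_2$. For $w\ge2$ define
\[E(G,w)=\sup\{-\log(\alpha+\beta):\ w\text{-ary protocols on }G\}.\]
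Any fixed positive priors change this quantity by $O(1)$, so it describes the maximum \emph{a posteriori} (MAP) criterion.

The nodes may share a random seed, provided that the budgets hold for each value of the seed. It suffices to prove converses for deterministic protocols. Indeed, a weighted sum of $\alpha$ and $\beta$ is an average over the seed. Under a constraint $\alpha\le\alpha_0<1$, Markov's inequality gives a seed that keeps $\alpha$ bounded away from one and increases $\beta$ by at most a constant factor.

\subsection{Preliminaries}
Let $\Lambda(\lambda)=\log\E_{P_1}e^{-\lambda\ell}=\log\E_{P_2}e^{(1-\lambda)\ell}$ and $\Lambda^*(\tau)=\max_{0\le\lambda\le1}\{\lambda\tau-\Lambda(\lambda)\}$. Throughout, $\tau$ lies in $(-D(P_1\|P_2),D(P_2\|P_1))$. The Chernoff information is $C=\Lambda^*(0)\in(0,\infty)$. For $\xi>0$, the least value of $\alpha+\xi\beta$ for a centralized test with $j$ observations is
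\[R_j(\xi)=\int\min\{dP_1^j,\ \xi\,dP_2^j\},\]
which is non-increasing in $j$. The test that compares the average log-likelihood ratio with $-\tau$ has error exponents $\Lambda^*(\tau)$ and $\Lambda^*(\tau)-\tau$ \cite[Theorem~3.4.3]{Dembo}. Hence
\begin{equation}\label{eq:central}
R_j(e^{-\tau j})=e^{-\Lambda^*(\tau)j+o(j)}.
\end{equation}
An approximate sum is enough to approach these exponents.

\begin{lemma}\label{lem:approx}
For every $\tau$ and $\epsilon>0$ there are $\nu>0$ and a function $g$ with values in $[0,1]$ such that the following holds for every $W\subseteq U$. If the root always learns $\sum_{u\in W}g(y_u)$ to within $\nu|W|$, it can achieve
\[\alpha\le e^{-(\Lambda^*(\tau)-\epsilon)|W|},\qquad \beta\le e^{-(\Lambda^*(\tau)-\tau-\epsilon)|W|}.\]
\end{lemma}
\begin{IEEEproof}
Let $\lambda$ attain $\Lambda^*(\tau)$, and let $\ell_M$ be $\ell$ clipped to $[-M,M]$. By dominated convergence, $\E_{P_1}e^{-\lambda\ell_M}$ and $\E_{P_2}e^{(1-\lambda)\ell_M}$ are both at most $e^{\Lambda(\lambda)+\epsilon/2}$ for large $M$. Take $g=(\ell_M+M)/(2M)$ and $\nu=\epsilon/(4M)$. The root then knows $\sum_W\ell_M(y_u)$ to within $\epsilon|W|/2$, and compares its estimate with $-\tau|W|$. The exponential Markov inequality gives both bounds.
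\end{IEEEproof}

Let $\partial S$ denote the set of links with exactly one end in $S$. The next lemma is the usual cut-and-paste property.

\begin{lemma}\label{lem:paste}
Let $S\subseteq V\setminus\{o\}$, and let two inputs $y,y'$ produce the same transcripts on $\partial S$. The input that equals $y'$ in $S$ and $y$ elsewhere produces the same decision as $y$, and the same transcript as $y$ on every link with an end outside $S$.
\end{lemma}
\begin{IEEEproof}
By induction on the rounds, nodes in $S$ behave as on $y'$ and all other nodes behave as on $y$.
\end{IEEEproof}

\begin{definition}
A \emph{hierarchy} is a family $\cL$ of nonempty subsets of $V\setminus\{o\}$, any two of which are nested or disjoint. Its members and $V$ are called \emph{clusters}. Clusters and sensors form a rooted tree: the parent of a sensor is the smallest cluster containing it, and the parent of a cluster is the smallest cluster strictly containing it. A protocol is \emph{$w$-narrow} on $\cL$ if, for each $S\in\cL$, the joint transcript on $\partial S$ takes at most $w$ values.
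\end{definition}

\begin{definition}
A cluster is a \emph{junction} of $W\subseteq U$ if at least two of its children are, or contain, sensors of $W$. The \emph{height} $h(W)$ is the largest number of junctions of $W$ that contain one sensor of $W$. Put $N(h)=\max\{|W|:h(W)\le h\}$.
\end{definition}

When $G$ is a tree we always use the hierarchy of subtrees hanging from the nodes other than $o$. Every $w$-ary protocol is $w$-narrow on it, and $N(h)$ is the quantity in (\ref{eq:main}).

\begin{lemma}\label{lem:union}
$h(W_1\cup\dots\cup W_k)\le\sum_i(h(W_i)+1)$.
\end{lemma}
\begin{IEEEproof}
Fix $u$ in the union. Each junction of the union that contains $u$ has a child that misses $u$ and meets some $W_i$. Assign the junction to one such $i$. If $S_1\subset\dots\subset S_p$ are assigned to $i$ and $u'\in W_i\cap S_1$, then $S_2,\dots,S_p$ are junctions of $W_i$ containing $u'$. Hence $p\le h(W_i)+1$.
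\end{IEEEproof}

\section{Distributed Summation with Rounding}\label{sec:round}
We first remove the noise from the problem, and then the interaction. Choose two possible observations $y_u^0,y_u^1$ for each sensor. For $x\in\{0,1\}^U$, let $d(x)=1$ if the protocol decides $H_1$ on the input $(y_u^{x_u})_{u\in U}$, and let $d(x)=0$ otherwise. We call $d$ a \emph{restriction} of the protocol. Write $|x|$ for the number of ones in $x$. The restriction is \emph{$r$-robust} if $d(x)=0$ whenever $|x|\le r$ and $d(x)=1$ whenever $|x|\ge n-r$.

Only the rates in Section~\ref{sec:rates} need the moment condition
\begin{equation}\label{eq:moment}
\E_{P_1}e^{\lambda\ell}<\infty\quad\text{and}\quad\E_{P_2}e^{-\lambda\ell}<\infty\quad\text{for some }\lambda>0.
\end{equation}
It holds for finite observation alphabets and for a Gaussian shift in mean.

\begin{lemma}\label{lem:robust}
\begin{enumerate}[a)]
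\item For every $\kappa>0$ there is $\delta\in(0,1)$ such that every deterministic protocol with $\alpha+\beta\le e^{-\kappa n}$ has a $\delta n$-robust restriction.
\item Under (\ref{eq:moment}) there is a constant $c$ such that, for $r\ge1$, every deterministic protocol with $\alpha+\beta\le(n+1)^{-cr}$ has an $r$-robust restriction.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
a) Choose $M$ so that $\Gamma=\{|\ell|\le M\}$ has probability at least $e^{-\kappa/2}$ under both laws. Draw all $y_u^1\sim P_1(\cdot|\Gamma)$ and $y_u^0\sim P_2(\cdot|\Gamma)$ independently. If $|x|\le\delta n$, the law of $(y_u^{x_u})$ has density at most $e^{\kappa n/2+M\delta n}$ with respect to $P_2^n$. Thus $\Prob(d(x)=1)\le\beta e^{\kappa n/2+M\delta n}$. There are at most $(e/\delta)^{\delta n}$ such $x$, and the case $|x|\ge n-\delta n$ is symmetric. Robustness therefore fails with probability at most $\exp\{n(-\kappa/2+M\delta+\delta\log(e/\delta))\}$, which is less than one for small $\delta$.

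b) Draw $y_u^1\sim P_1$ and $y_u^0\sim P_2$, and let $M\ge1$ bound both moments in (\ref{eq:moment}). For $|x|\le r$, H\"older's inequality and $\E_{P_2}e^{(1+\lambda)\ell}=\E_{P_1}e^{\lambda\ell}$ give $\Prob(d(x)=1)\le\beta^{\lambda/(1+\lambda)}M^r$. With the symmetric case, robustness fails with probability at most $2(\alpha+\beta)^{\lambda/(1+\lambda)}(M(n+1))^r$. This is less than one for large $c$.
\end{IEEEproof}

\begin{definition}
A \emph{$w$-level summation} on $\cL$ assigns to each $S\in\cL$ a set $\mathcal Q_S$ of at most $w$ nonnegative integers with $0\in\mathcal Q_S$. On input $x\in\{0,1\}^U$, a sensor has value $z_u(x)=x_u$. The value $z_S(x)$ of $S\in\cL$ is the sum of the values of its children, rounded down to $\mathcal Q_S$. The output $z_V(x)$ is the sum of the values of the children of $V$.
\end{definition}

All these values are non-decreasing in $x$. The next lemma shows that this one-way procedure is as powerful as any interactive protocol for our purpose.

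\begin{lemma}\label{lem:oneway}
Let $d$ be a restriction of a protocol that is $w$-narrow on $\cL$. There is a $w$-level summation on $\cL$ such that, for every $x$, some $x'$ satisfies $|x'|\le z_V(x)$ and $d(x')=d(x)$.
\end{lemma}
\begin{IEEEproof}
For $S\in\cL$, let $\mu_S(x)$ be the least number of ones inside $S$ among the binary inputs that produce the same transcripts on $\partial S$ as $x$. Let $\mathcal Q_S$ be the range of $\mu_S$. It has at most $w$ elements and contains $\mu_S(0)=0$.

We show by induction from the leaves that $\mu_S(x)\le z_S(x)$. For each child cluster $S'$ of $S$ in turn, replace the input inside $S'$ by one that attains $\mu_{S'}(x)$. By Lemma~\ref{lem:paste}, a replacement changes neither the decision nor the transcripts on $\partial S$ and on the boundaries of the other children. By induction, the number of ones that remain in $S$ is at most the sum of the values of its children on $x$. So $\mu_S(x)$ is at most this sum. As $\mu_S(x)\in\mathcal Q_S$, it is at most $z_S(x)$. The same replacements with $S=V$ produce $x'$.
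\end{IEEEproof}

A \emph{staircase} is a non-increasing right-continuous function $F:[0,\infty)\to[0,\infty)$ that takes finitely many values and is eventually zero. The value zero is included when we count its values. Define
\[a(F)=\Big(\int_0^\infty F\Big)^{1/2},\qquad (F_1\ic\cdots\ic F_k)(t)=\min\Big\{\sum_iF_i(t_i):t_i\ge0,\ \sum_it_i\le t\Big\}.\]
The operation $\ic$ is associative and maps staircases to staircases. The following inequalities are the core of the converse. The first says that $a$ is subadditive, and the others quantify the loss when there are few steps.

\begin{lemma}\label{lem:area}
Let $F_1,\dots,F_k$ be staircases. Put $a_i=a(F_i)$, $\sigma=\sum_ia_i$ and $a=a(F_1\ic\cdots\ic F_k)$.
\begin{enumerate}[(i)]
\item $a\le\sigma$.
\item If $F_1$ takes at most $w$ values, then $a^2\le a_1^2+w(\sigma-a_1)^2$.
\item If every $F_i$ takes at most $w$ values, then $a^2\le(1-1/w)\sigma^2+\sum_ia_i^2/w$.
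\item If every $F_i$ takes at most $w$ values, $a_1=\max_ia_i>0$ and $\eta=(\sigma-a_1)/a_1$, then
\[a\le\big(1-2^{-10}\min\{\eta,1/w\}\big)\sigma.\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The proof is given in the Appendix.
\end{IEEEproof}

Fix a $w$-level summation and a set $I\subseteq U$ of \emph{protected} sensors. The set $I$ is empty except in the proof of Theorem~\ref{thm:NP}. Let $x^Z$ be the input that is zero on $Z$ and one elsewhere. For a cluster $S$ define
\[F_S(t)=\min\big\{|Z|:\ Z\subseteq(U\cap S)\setminus I,\ \ z_S(x^Z)\le t+|I\cap S|\big\},\qquad a_S=a(F_S).\]
The same definition gives $F_u=\mathbf 1_{[0,1)}$ for an unprotected sensor and $F_u=0$ for a protected one. All these functions are staircases. For $S\in\cL$, the value $F_S(t)$ depends only on $t+|I\cap S|$ rounded down to $\mathcal Q_S$, so $F_S$ takes at most $w$ values. If $S$ has children $S_1,\dots,S_k$, taking the union of optimal sets $Z$ for the children gives
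\begin{equation}\label{eq:rec}
F_S\le F_{S_1}\ic\cdots\ic F_{S_k}.
\end{equation}

Suppose that $I=\emptyset$ and that the summation comes from an $r$-robust restriction through Lemma~\ref{lem:oneway}. Then $z_V(x^Z)\le r$ implies $d(x^Z)=0$, and hence $|Z|>r$. So $F_V>r$ on $[0,r]$, which gives
\begin{equation}\label{eq:ra}
r\le a_V.
\end{equation}

\begin{theorem}\label{thm:sum}
Every $w$-level summation with $w\ge2$ satisfies the following.
\begin{enumerate}[a)]
\item On any hierarchy, for all $h\ge0$ and $\zeta\in(0,1]$,
\[a_V\le N(h)+n\big(\zeta/2+e^{-2^{-10}\zeta h/w}\big).\]
\item On a tandem, $a_V\le3\sqrt{wn}$.
\item On the complete $k$-ary tree of depth $t$, $k\ge2$, with sensors at any of its nodes, $a_V\le3k^te^{-t/(4w)}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
a) Order the children of each cluster $S$ so that $a_1\ge a_2\ge\cdots$, and let $\sigma=\sum_ia_i$. Call $S$ \emph{lopsided} if $\sigma-a_1\le\zeta a_1/w$. A cluster without children has $a_S=0$ and can be ignored. By (\ref{eq:rec}) and parts (ii) and (iv) of Lemma~\ref{lem:area},
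\[a_S\le\begin{cases}a_1+\frac\zeta2\sum_{i\ge2}a_i,&\text{if $S$ is lopsided},\\[2pt] (1-2^{-10}\zeta/w)\sum_ia_i,&\text{otherwise}.\end{cases}\]
Iterating, $a_V$ is at most the sum over all sensors of the product of the coefficients along the sensor's path to $V$. Every coefficient is at most one. A sensor whose path enters a lopsided cluster through a child other than the first contributes at most $\zeta/2$. A sensor that lies in more than $h$ clusters that are not lopsided contributes at most $e^{-2^{-10}\zeta h/w}$. The set $W$ of the remaining sensors has no lopsided junction. Hence $h(W)\le h$, and $W$ contributes at most $N(h)$.

b) By Lemma~\ref{lem:area}(ii), each step toward the root increases $a_S^2$ by at most $w$. The children of $V$ are one sensor and at most two clusters, so Lemma~\ref{lem:area}(i) gives $a_V\le2\sqrt{wn}+1$.

c) Let $\chi^2=k^2-(k^2-k)/w$, so that $\sqrt3\le\chi\le ke^{-1/(4w)}$. If the $k$ child clusters of $S$ all have $a_i\le b$, then parts (iii) and (i) of Lemma~\ref{lem:area} give $a_S\le\chi b+1$. Hence $a_V\le1+\chi+\dots+\chi^t\le3\chi^t$.
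\end{IEEEproof}

\begin{remark}
On a tandem, $a_S^2$ is essentially the complement of the potential in \cite{Wang}, and part b) corresponds to the bound proved there for one-pass counting. Lemma~\ref{lem:area}(i) is a planar case of the reverse Brunn-Minkowski inequality for complements \cite{KT,MR}. The first step in the Appendix is related to versions of Lech's inequality for ideals with few generators \cite{MaSmirnov}. Parts (iii) and (iv) are what allow us to treat branching networks.
\end{remark}

\section{Optimal Asymptotic Performance}\label{sec:opt}
We begin with a converse that does not refer to a particular criterion. Up to a factor $e^{\kappa n}$, a network does no better than a centralized detector with $N(Lw)+\kappa n$ observations.

\begin{theorem}\label{thm:converse}
For every $\kappa>0$ there is $L=L(\kappa,P_1,P_2)$ with the following property. On any network, every protocol that is $w$-narrow on a hierarchy, $w\ge2$, satisfies
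\[\alpha+\xi\beta\ge e^{-\kappa n}R_j(\xi)\]
for all $\xi>0$ and all integers $j\ge N(Lw)+\kappa n$.
\end{theorem}
\begin{IEEEproof}
Take $\delta$ from Lemma~\ref{lem:robust}a). Put $\zeta=\delta/2$, and choose $L_0\ge1$ with $e^{-2^{-10}\zeta L_0}\le\delta/4$.

Call a nonempty set $U'\subseteq U$ \emph{useful} if the observations outside $U'$ can be fixed so that the resulting test on $U'$ has error probabilities $\alpha'+\beta'\le e^{-\kappa|U'|}$. Fixing observations turns sensors into relays. It keeps the protocol $w$-narrow and does not change the heights of subsets of $U'$. Apply Lemma~\ref{lem:robust}a), (\ref{eq:ra}) and Theorem~\ref{thm:sum}a) with $h=L_0w$ to the sensor set $U'$. They show that a useful set contains a subset of height at most $L_0w$ and size at least $\delta|U'|/2$.

Start with $U'=U$. While $U'$ is useful and $|U'|>\kappa n$, remove such a subset from it. This happens at most $2/(\delta\kappa)$ times. By Lemma~\ref{lem:union}, the set $W$ of all removed sensors has height at most $Lw$, where $L=4L_0/(\delta\kappa)$. Hence $j\ge|W|+\kappa n$.

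If the process ends with $|U'|\le\kappa n$, then $j\ge n$ and $\alpha+\xi\beta\ge R_n(\xi)\ge R_j(\xi)$. Otherwise $U'=U\setminus W$ is not useful. Conditioning on the observations $y_W$ then gives
\[\alpha+\xi\beta\ge\int\big(\alpha'(y_W)+\beta'(y_W)\big)\min\{dP_1^{|W|},\ \xi\,dP_2^{|W|}\}\ge e^{-\kappa n}R_{|W|}(\xi)\ge e^{-\kappa n}R_j(\xi).\]
\end{IEEEproof}

\subsection{MAP Criterion}
\begin{theorem}\label{thm:MAP}
For every $\epsilon>0$ there is $L=L(\epsilon,P_1,P_2)$ such that the following hold for $n\ge L$ and $w\ge2$.
\begin{enumerate}[a)]
\item On any network, a protocol that is $w$-narrow on a hierarchy has $-\log(\alpha+\beta)\le C\,N(Lw)+\epsilon n$.
\item On any tree, $E(G,w)\ge C\,N(w/L)-\epsilon n$, and a deterministic one-way protocol attains this bound.
\end{enumerate}
In particular, (\ref{eq:main}) holds for every tree.
\end{theorem}
\begin{IEEEproof}
Both statements become weaker as $L$ grows, so we may treat them separately. For a), use Theorem~\ref{thm:converse} with $\xi=1$, $\kappa=\epsilon/(C+2)$ and $j=\lceil N(Lw)+\kappa n\rceil$. Since $j=\Theta(n)$, (\ref{eq:central}) gives
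\[-\log(\alpha+\beta)\le C\,N(Lw)+(C+1)\kappa n+o(n),\]
where the last term does not depend on the network.

For b), if $w<L$ then $N(w/L)=1$, and the bound is negative for large $L$. So let $w\ge L$, and let $W$ attain $N(w/L)$. Write $n_S=|W\cap S|$. Each sensor in $W$ rounds $g(y_u)$ down to a multiple of $1/(w-1)$. The top node of each subtree $S$ with $n_S\ge1$ adds the values of the children of $S$, rounds down to a multiple of $n_S/(w-1)$, and sends the result to its parent. This message takes at most $w$ values. No rounding occurs unless $S$ is a junction of $W$. The error in the sum at the root is therefore at most
\[\frac{|W|+\sum_{\text{junctions }S}n_S}{w-1}\le\frac{(1+w/L)|W|}{w-1}\le\frac{4|W|}{L}.\]
For large $L$, Lemma~\ref{lem:approx} with $\tau=0$ gives $\alpha+\beta\le2e^{-(C-\epsilon/2)|W|}$, and b) follows.
\end{IEEEproof}

\begin{corollary}\label{cor:trees}
Let $G_n$ be a tree with $n$ sensors, let $N_n$ be its function $N$, and put
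\begin{equation}\label{eq:phi}
\varphi=\lim_{h\to\infty}\liminf_{n\to\infty}\frac{N_n(h)}{n}.
\end{equation}
Then
\[\lim_{w\to\infty}\liminf_{n\to\infty}\frac{E(G_n,w)}n=\varphi\,C.\]
Thus a finite alphabet gives exponential decay if and only if a positive fraction of the sensors has bounded height. If no node of $G_n$ has more than $\Delta_n$ children, exponential decay requires alphabets of size $\Omega(\log n/\log(\Delta_n+1))$.
\end{corollary}
\begin{IEEEproof}
The formula follows from (\ref{eq:main}). For the last claim, $N_n(h)\le(\Delta_n+1)^h$, while exponential decay requires $N_n(Lw)=\Omega(n)$ for a constant $L$.
\end{IEEEproof}

In particular, every fixed alphabet gives subexponential decay on all trees whose degrees are $n^{o(1)}$.

\subsection{Neyman-Pearson Criterion with Exponential Constraint}
The same fraction $\varphi$ scales the whole tradeoff between the two exponents. A sequence of protocols \emph{achieves} $(e_1,e_2)$ if $\liminf-\frac1n\log\alpha\ge e_1$ and $\liminf-\frac1n\log\beta\ge e_2$.

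\begin{theorem}\label{thm:Hoeffding}
Consider a sequence of trees, with $\varphi$ as in (\ref{eq:phi}), and the point $\big(\varphi\Lambda^*(\tau),\,\varphi(\Lambda^*(\tau)-\tau)\big)$. Every pair that is strictly smaller in both coordinates is achievable with a fixed finite alphabet. No pair that is strictly larger in both coordinates is achievable with a fixed finite alphabet.
\end{theorem}
\begin{IEEEproof}
For achievability, use the protocol of Theorem~\ref{thm:MAP}b) and apply Lemma~\ref{lem:approx} with the given $\tau$. For the converse, fix $w$ and $\kappa>0$. For infinitely many $n$ we have $N_n(Lw)\le(\varphi+\kappa)n$. For these $n$, apply Theorem~\ref{thm:converse} with $j=\lceil(\varphi+2\kappa)n\rceil$ and $\xi=e^{-\tau j}$. By (\ref{eq:central}), either $\alpha\ge e^{-\Lambda^*(\tau)j-\kappa n-o(n)}$ or $\beta\ge e^{-(\Lambda^*(\tau)-\tau)j-\kappa n-o(n)}$. For small $\kappa$ this excludes any given strictly larger pair.
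\end{IEEEproof}

\subsection{Neyman-Pearson Criterion with Constant Constraint}
When only $\beta$ has to be exponentially small, much smaller alphabets suffice. On a tandem they must still grow with $n$.

\begin{theorem}\label{thm:NP}
Let $D=D(P_1\|P_2)<\infty$, $\kappa\in(0,D)$ and $\alpha_0\in(0,1)$. There are $c_1,c_2>0$ such that the following hold for large $n$.
\begin{enumerate}[a)]
\item Every connected network with $U=V$ has a protocol with alphabet size at most $c_1\log n$, $\alpha\le\alpha_0$ and $\beta\le e^{-\kappa n}$.
\item On a tandem, every $w$-ary protocol with $\alpha\le\alpha_0$ and $\beta\le e^{-\kappa n}$ has $w\ge c_2\log n$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
a) Fix $\epsilon>0$ with $D-4\epsilon>\kappa$. For large $M$, the function $g=\epsilon\lfloor\ell_M/\epsilon\rfloor$ satisfies $\E_{P_1}g\ge D-2\epsilon$ and $\E_{P_2}e^g\le1+e^{-M}\le e^\epsilon$. Process a spanning tree from the leaves. Each node adds its own value of $g$ to the open sums received from its children. If the result covers fewer than $K\log n$ sensors, the node passes it on as an open sum. Otherwise the node closes this group of sensors and checks whether its average is at least $D-3\epsilon$. Each node also reports whether all checks in its subtree succeeded. A message takes $O(\log n)$ values.

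The root decides $H_1$ if all checks succeeded. For a large constant $K$, Hoeffding's inequality and a union bound give $\alpha\to0$. The closed groups cover $n'\ge n-K\log n$ sensors, and Markov's inequality gives $\beta\le e^{-(D-4\epsilon)n'}$.

b) After adjusting $\alpha_0$ and $\kappa$, we may assume that the protocol is deterministic. Choose $M\ge0$ so that $\Gamma=\{\ell\ge-M\}$ has $P_2(\Gamma)\ge e^{-\kappa/4}$. Let $Q_0=P_2(\cdot|\Gamma)$ and $p=e^{-M-\kappa/4}/2$. Then $P_1=pQ_0+(1-p)Q_1$ for a probability measure $Q_1\le2P_1$. Form a restriction $d$ by drawing $y_u^0\sim Q_0$ and $y_u^1\sim Q_1$ independently. Let $\pi$ be the probability that $d(x)=1$ when the bits of $x$ are independently zero with probability $p$. Since $\E\pi=1-\alpha$, we have $\pi\ge(1-\alpha_0)/2$ with probability at least $(1-\alpha_0)/2$.

As $D<\infty$, there is $M'>0$ with $\E_{Q_1}(\ell-M')^+\le\kappa/8$. The event $\mathcal G=\{\sum_u(\ell(y_u^1)-M')^+\le\kappa n/4\}$ has probability tending to one. On $\mathcal G$, every $x$ with $|x|\le\delta n$ has $\sum_{u:x_u=1}\ell(y_u^1)\le M'\delta n+\kappa n/4$. For such $x$, a change of measure to $P_2^n$ gives
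\[\Prob(d(x)=1,\ \mathcal G)\le\beta\,e^{\kappa n/4}\,2^{\delta n}e^{M'\delta n+\kappa n/4}.\]
Fix $\delta>0$ so small that the sum over the at most $(e/\delta)^{\delta n}$ such $x$ tends to zero. For large $n$ there is then a restriction with $\pi\ge(1-\alpha_0)/2$ and with $d(x)=0$ for all $|x|\le\delta n$.

Take the summation given by Lemma~\ref{lem:oneway}, and any protected set with $|I|\le\delta n/2$. By Theorem~\ref{thm:sum}b), $\int F_V\le9wn$. Hence $F_V(\delta n/2)\le s$, where $s=18w/\delta$. So there is a set $Z$ disjoint from $I$ with $|Z|\le s$ and $z_V(x^Z)\le\delta n$. By monotonicity of $z_V$ and Lemma~\ref{lem:oneway}, $d(x)=0$ whenever $x$ vanishes on $Z$. The set $Z$ is nonempty because $\pi>0$.

Start with $I=\emptyset$, add $Z$ to $I$, and repeat. This produces at least $\delta n/(2s)$ disjoint sets of this kind, so
\[\frac{1-\alpha_0}2\le\pi\le(1-p^s)^{\delta n/(2s)}\le\exp\Big(-\frac{\delta np^s}{2s}\Big).\]
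This forces $s=\Omega(\log n)$.
\end{IEEEproof}

\subsection{Remarks}
\subsubsection{Comparison of the Criteria}
On a tandem, $N(h)=\Theta(\min\{n,h+1\})$. By Theorem~\ref{thm:MAP}, any MAP exponent in $(0,C)$ costs $\log_2n+O(1)$ bits per link. By Theorem~\ref{thm:NP}, any Stein exponent in $(0,D)$ costs $\log_2\log n+O(1)$ bits per link. In both cases, feedback saves at most a bounded number of bits.

\subsubsection{Knowledge of the Topology}
The converses hold even when every node knows the network. They therefore apply to consensus algorithms run for a fixed number of iterations. Our protocols, unlike that of \cite{ZhuChen}, need a setup that depends on the topology, though not on the data.

\section{Subexponential Detection Performance}\label{sec:rates}
We next find the rate of decay for a fixed alphabet in the two standard architectures of unbounded height.

\begin{theorem}\label{thm:rates}
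Assume (\ref{eq:moment}).
\begin{enumerate}[a)]
\item Let $G$ be the complete $k$-ary tree of depth $t$, with sensors at all leaves and possibly at other nodes. For fixed $k\ge2$ and $w\ge3$, as $t\to\infty$,
\[1-\frac1{(w-1)\log k}-o(1)\le\frac{\log E(G,w)}{\log n}\le1-\frac1{4w\log k}+o(1).\]
\item Let $G$ be a tandem with the root at one end. There is a constant $c$ such that, for large $n$, $E(G,w)\le c\sqrt{wn}\log n$ for all $w\ge2$, and $E(G,5)\ge\sqrt n/(\log n)^c$.
\end{enumerate}
One-way protocols attain both lower bounds.
\end{theorem}
\begin{IEEEproof}
Let $r$ exceed the bound of Theorem~\ref{thm:sum}c) or b) by one. By (\ref{eq:ra}), no restriction is $r$-robust. Lemma~\ref{lem:robust}b) then gives $E(G,w)\le cr\log(n+1)$, which proves both upper bounds.

For the lower bounds, each sensor forms the bit $\mathbf 1\{\ell(y_u)>0\}$. It equals one with probability $p_1$ under $H_1$ and $p_2<p_1$ under $H_2$. We amplify this gap with AND and OR gates, in the manner of \cite{Cover,Valiant}.

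a) Kanoria and Montanari \cite[Section~IV-A]{KM} prove the following. For $k\ge2$ and $w\ge3$ there is $\delta_0>0$ such that, if the leaves see the hypothesis through a binary symmetric channel with crossover probability $\delta<\delta_0$, then a one-way $w$-ary protocol has error probability $\exp\{-\Omega((k(1-1/w))^t)\}$. We reduce to this case with a bounded number of levels. Take the AND over the lowest $i$ levels and the OR over the next $j$, where $M\le k^jp_1^{k^i}\le kM$. The two error probabilities are at most $e^{-M}$ and $kM(p_2/p_1)^{k^i}$. Both are below $\delta$ if first $M$ and then $i$ is large, and random flips make both equal to $\delta$. Finally, $\log(1-1/w)\ge-1/(w-1)$.

b) Evaluate a formula of depth four on consecutive sensors. The first layer takes ANDs of $i$ bits. The second takes ORs of $j=\lceil2p_1^{-i}\log n\rceil$ of these. With a suitable $i=O(\log\log n)$, a gate in the second layer errs with probability at most $n^{-2}$ under $H_1$ and at most $jp_2^i\le1/e$ under $H_2$. The third layer takes ANDs of $\lfloor\sqrt n\rfloor$ inputs, and the top gate is an OR of $\lfloor\sqrt n/(ij)\rfloor$ inputs. Then $\alpha\le n^{-\lfloor\sqrt n/(ij)\rfloor}$ and $\beta\le ne^{-\lfloor\sqrt n\rfloor}$, where $ij=(\log n)^{O(1)}$. Five messages suffice: a sensor names the highest gate above the next sensor whose value is already forced, or reports that there is none.
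\end{IEEEproof}

For binary messages, and under a mild condition, minus the logarithm of the error probability of a one-way tandem is $O((\log n)^{1+\epsilon})$ for every $\epsilon>0$ \cite{TayTandem}. Five symbols raise it to $n^{1/2+o(1)}$, and no larger fixed alphabet improves this power.

\section{Networks with Cycles}\label{sec:cycles}
In this section every node is a sensor. Let $f:(0,\infty)\to[1,\infty)$ be non-decreasing. We say that $G$ is \emph{$f$-isoperimetric} if every cut with at least $s$ nodes on each side has at least $f(s)$ links. On a tree, all digits of a partial sum must cross the same link. With cycles, different digits can take different routes. Distributed counters have been used on grids and in single-hop networks \cite{KAF,KN}. The construction below uses only the sizes of the cuts.

\begin{theorem}\label{thm:cycles}
Let $\kappa\in(0,C)$, let $G$ be $f$-isoperimetric, and let $n$ exceed a constant that depends only on $\kappa,P_1,P_2$.
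\begin{enumerate}[a)]
\item There is a deterministic protocol with $\alpha+\beta\le e^{-\kappa n}$ whose total number of bits is
\[O\Big(m+m\sum_{0\le j\le\log_2n}\frac1{f(2^j)}\Big).\]
The implied constant depends only on $\kappa,P_1,P_2$.
\item If $f(s)\ge cs^\gamma$ with $c>0$ and $0<\gamma\le1$, then $E(G,w)\ge\kappa n$ for a $w$ that depends only on $\kappa,c,\gamma,P_1,P_2$.
\end{enumerate}
\end{theorem}

The proof uses a standard consequence of the theory of Steiner trees.

\begin{lemma}\label{lem:steiner}
In a connected multigraph with a set of terminals, suppose that every cut separating two terminals has at least $K$ edges. Then there is a random tree that contains all terminals and contains each edge with probability at most $2/K$.
\end{lemma}
\begin{IEEEproof}
For any nonnegative edge lengths, the shortest Steiner tree is at most twice as long as any fractional choice of edges that puts weight at least one on every cut separating terminals \cite{GW}. The constant weight $1/K$ is such a choice. The minimax theorem gives the claim.
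\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cycles}]
By Lemma~\ref{lem:approx}, it suffices to add $n$ numbers in $[0,1]$ to within $\nu n$ for any fixed $\nu>0$. Truncate the numbers to a bounded number of binary digits and treat each digit separately. We may thus assume that the inputs are bits. We build a random circuit, independent of the inputs, and fix a good realization at the end.

\emph{Step 1: Positions.} Let $J=\lceil\log_2n\rceil$. Fix a spanning tree $T$ and a \emph{tour} of it, that is, a closed walk that uses each link of the tree twice. List the nodes in order of first visit, and repeat $2^J-n$ of them immediately, with input zero. This gives $2^J$ \emph{positions}. Each interval of positions has a \emph{walk}, namely the part of the tour from its first position to its last. The walks of disjoint intervals together use each link at most twice.

\emph{Step 2: A random tree for each digit.} For $0\le j\le J$, split the positions into dyadic intervals of length $c_j=2^{\lceil2j/3\rceil}$, called \emph{$j$-cells}. In each $j$-cell choose a uniformly random dyadic subinterval of length $b_j=2^{\lceil j/3\rceil}$. The node at its first position is the \emph{representative} of the cell. Contract the walks of the chosen subintervals, and take the resulting vertices as terminals. A cut that separates terminals has at least $b_j/2$ nodes of $G$ on each side. Apply Lemma~\ref{lem:steiner}, undo the contractions, and take a spanning tree of the resulting connected subgraph. This is a tree $T_j$ that contains all representatives, and
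\[\Prob(e\in T_j)\le\frac{2b_j}{c_j}+\frac2{f(b_j/2)}.\]
Draw $T_0,\dots,T_J$ independently.

Order the $j$-cells by the first visit to their representatives in a tour of $T_j$, breaking ties arbitrarily. Group consecutive cells into \emph{$j$-segments} of $2^j$ positions each. For $j<J$, group consecutive $j$-segments into \emph{$j$-pairs}.

\emph{Step 3: Matching the digits.} For $j<J$, both the $j$-pairs and the $(j+1)$-segments partition the positions into sets of size $2^{j+1}$. Form the bipartite multigraph in which each position joins its $j$-pair to its $(j+1)$-segment. It is $2^{j+1}$-regular, so by K\"onig's theorem it splits into $2^{j+1}$ perfect matchings. Select one of them uniformly, independently for each $j$ given the trees. Each $j$-pair and each $(j+1)$-segment then contains exactly one selected position. Given the trees, each position is selected with probability $2^{-j-1}$.

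\emph{Step 4: The circuit.} At the start of level $j$, each $j$-segment has one input bit, of weight $2^j$, held by the representative of one of its cells. For $j=0$ these are the given bits.

For $j<J$, a counter starts at zero and moves along the tour of $T_j$, adding the input bits in order. At the last representative of a pair its value is at most three. It keeps the parity and emits the carry. Let $i$ be the selected position of this pair. The carry moves back along the pair's part of the tour to the representative of the $j$-cell of $i$. From there it follows the walk of the $(j+1)$-cell of $i$ to the representative of that cell. It becomes the input bit of the $(j+1)$-segment of $i$.

Let $v_j$ be the final parity at level $j<J$, and let $v_J$ be the single input bit at level $J$. The sum of the given bits is exactly $\sum_j2^jv_j$. Send the bits $v_j$ with $j\ge J-j_1$ to the root along $T$. This costs at most $j_1+1$ bits per link, and the omitted terms total less than $2^{1-j_1}n$. Fix $j_1$ so that this is at most $\nu n/2$.

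\emph{Step 5: Link usage.} Let $\mathcal E_j$ be the union of $T_j$ and the walks of the $(j+1)$-cells that contain a selected position. Level $j$ uses only links in $\mathcal E_j$. Each such link carries the counter at most twice and a carry at most four times. That is at most six messages, with at most eight bits in all. Put
\[p_j(e)=\Prob(e\in T_j)+\frac{2c_{j+1}}{2^{j+1}}\mathbf 1\{e\in T\}.\]
Then
\begin{equation}\label{eq:pj}
p_j(e)\le8\cdot2^{-j/3}+\frac2{f(2^{j/3-1})},\qquad\sum_ep_j(e)\le3n.
\end{equation}
Condition on the trees, use the independence of the matchings, and then use the independence of the trees. For any set $\mathcal J$ of levels this gives
\begin{equation}\label{eq:prod}
\Prob(e\in\mathcal E_j\text{ for all }j\in\mathcal J)\le\prod_{j\in\mathcal J}p_j(e).
\end{equation}
The expected total number of bits is at most $8\sum_j\sum_ep_j(e)+(j_1+1)n$. With (\ref{eq:pj}), this proves a).

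\emph{Step 6: Overloaded links.} For b), (\ref{eq:pj}) gives $\sum_{i>j}p_i(e)\le A2^{-\gamma j/3}$ with $A=A(c,\gamma)$. Let $r=\lceil6/\gamma\rceil$, and let $j_0$ be a constant to be chosen. A link $e\in\mathcal E_j$ \emph{refuses} level $j$ if $j\ge j_0$ and $e$ lies in $\mathcal E_i$ for at least $r$ levels $i>j$. A refused message is not sent, and its receiver uses the value zero. Every link now serves at most $j_0+r$ levels.

All other operations of the circuit conserve total weight. A refused message of level $j$ destroys weight at most $3\cdot2^j$. For all inputs simultaneously, the weight destroyed is therefore at most the sum of $18\cdot2^j$ over the pairs $(e,j)$ such that $e$ refuses level $j$. By (\ref{eq:pj}) and (\ref{eq:prod}), this sum has expectation at most
\[\sum_{j\ge j_0}18\cdot2^j\sum_ep_j(e)\Big(\sum_{i>j}p_i(e)\Big)^r\le\sum_{j\ge j_0}54\,nA^r2^{-j}\le108\,A^r2^{-j_0}n.\]
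Choose $j_0$ so that this is at most $\nu n/2$, and fix a realization for which the sum does not exceed its mean. The root then learns the sum of the inputs to within $\nu n$, and no link carries more than $8(j_0+r)+j_1+1$ bits.
\end{IEEEproof}

For networks of bounded degree, part a) gives $O(n)$ bits as soon as $f(s)$ grows like $(\log s)^{1+\epsilon}$. The last result shows that the logarithm is the right threshold. Let $B_\kappa(G)$ be the least total number of bits of a protocol with $\alpha+\beta\le e^{-\kappa n}$.

\begin{corollary}\label{cor:bits}
Fix $\kappa\in(0,C)$. Every connected network has $B_\kappa(G)\le(\kappa/C+o(1))\,n\log_2n$, and equality holds for the tandem. The $k\times q$ grid with $k\le q$ has $B_\kappa(G)=\Theta(n+q\log q)$.
\end{corollary}
\begin{IEEEproof}
For the first bound, fix a small $\epsilon>0$ and take a subtree that contains the root and has $\lceil(\kappa/C+\epsilon)n\rceil$ nodes. Apply Theorem~\ref{thm:MAP}b) to it, with $w$ a large constant multiple of $n$.

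Next consider the grid with $k$ rows and $q$ columns. If a cut has fewer than $k$ links, some row and some column are uncut, and they lie on the same side. Every node on the other side lies in a cut row and in a cut column. That side therefore has at most $|\partial S|^2$ nodes. So we may take $f(s)=\min\{k,\sqrt s\}$ for $s\ge1$, and Theorem~\ref{thm:cycles}a) gives $O(n+q\log q)$ bits.

Conversely, suppose that a protocol on the grid uses $B$ bits and has $\alpha+\beta\le e^{-\kappa n}$. A node other than the root can affect the decision only if one of its links has $w_e\ge2$. Hence (\ref{eq:central}) gives $B=\Omega(n)$. Now let $w=\lceil q^{1-\epsilon}\rceil$. The cuts between consecutive columns are disjoint, so at most $B/\log_2w$ of them have more than $w$ joint transcripts. For each of the others, take the side that does not contain the root. The protocol is $w$-narrow on this hierarchy, which consists of at most two chains.

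These cuts divide the grid into blocks of columns, and a set of height $h$ meets at most $2h+3$ blocks. Thus $N(h)\le k(2h+3+B/\log_2w)$. As $w=o(q)$, Theorem~\ref{thm:MAP}a) gives
\[\kappa n\le \frac{CkB}{\log_2w}+\epsilon n+o(n).\]
Since $\epsilon$ is arbitrary, $B\ge(\kappa/C-o(1))\,q\log_2q$. The tandem is the case $k=1$.
\end{IEEEproof}

\begin{remark}
The order $m\log n$ suggested in \cite{ZhuChen} is thus sufficient on every network, for every exponent below $C$. With fixed link budgets it is necessary on the tandem, while on square grids and bounded-degree expanders the logarithm can be removed. These statements concern the best protocol. They do not bound the running time of the particular algorithm in \cite{ZhuChen}.
\end{remark}

\section{Conclusion and Discussion}\label{sec:conc}
On a tree, an alphabet of size $w$ lets information survive about $w$ merges, and neither feedback nor node-dependent design changes this. That fact determines the error exponents that finite alphabets can achieve on any sequence of trees. The same obstruction appears in any network with many nested small cuts, and it disappears when cuts grow polynomially with the number of nodes they separate.

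Three questions remain. We have not characterized the networks with cycles that lie between Theorem~\ref{thm:MAP}a) and Theorem~\ref{thm:cycles}b). In particular, we do not know whether $\sum_j1/f(2^j)<\infty$ gives a bounded number of bits on every link, and not only on average over the links. For regular trees, Theorem~\ref{thm:rates} determines $1-\rho$ only up to an absolute constant factor. Finally, our budgets are fixed in advance, and the expected cost of variable-length protocols may be smaller.

\appendix
\begin{IEEEproof}[Proof of Lemma~\ref{lem:area}]
The \emph{corners} of a staircase $F$ are the points $(t,F(t))$ where $t$ is zero or a jump point. Their number is the number of values of $F$. Let $\hat F$ be the lower convex envelope of the corners, extended by zero after the last one. It is convex, non-increasing and piecewise linear. Its vertices are corners of $F$, and $\hat F\le F$.

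Let the sloping edges $e$ of $\hat F$ have widths $p_e$ and drops $q_e$. They appear in order of decreasing $q_e/p_e$, so
\begin{equation}\label{eq:hull}
\int\hat F=\frac12\sum_{e,e'}\min\{p_eq_{e'},\,p_{e'}q_e\}=\frac12\Big\|\sum_ep_e\mathbf 1_{[0,q_e/p_e]}\Big\|_{L^2}^2.
\end{equation}

{\it Step 1: A staircase with few steps is not close to convex.} Let $F\neq0$ take at most $w$ values. Let $d_e$ be the number of steps of $F$ above the edge $e$, so that $\sum_ed_e\le w-1$. A step of width $x$ above $e$ contributes at least $q_ex^2/(2p_e)$ to $\int(F-\hat F)$. Two applications of the Cauchy-Schwarz inequality give
\[\int(F-\hat F)\ge\sum_e\frac{p_eq_e}{2d_e}\ge\frac{\big(\sum_e\sqrt{p_eq_e}\big)^2}{2(w-1)}\ge\frac1{w-1}\int\hat F.\]
The last inequality bounds each minimum in (\ref{eq:hull}) by the geometric mean. Hence
\begin{equation}\label{eq:lech}
\int\hat F\le\Big(1-\frac1w\Big)\int F,
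\end{equation}
which also holds for $F=0$.

{\it Step 2: Parts (i) and (iii).} List the sloping edges of all the $\hat F_i$ in order of decreasing steepness. As $t$ increases from zero, spend it on the widths of these edges in order. This defines $t_i(t)$ with $\sum_it_i(t)\le t$. At any time at most one $t_i$ is moving, at unit speed. The others rest at vertices of the $\hat F_i$, where $F_i=\hat F_i$. Therefore
\[a^2\le\int\sum_iF_i(t_i(t))\,dt=\int\sum_i\hat F_i(t_i(t))\,dt+\sum_i\int(F_i-\hat F_i).\]
The function $\sum_i\hat F_i(t_i(t))$ is the convex polygon formed by all the edges. By (\ref{eq:hull}) and the triangle inequality in $L^2$, its integral is at most $(\sum_i\hat a_i)^2$, where $\hat a_i^2=\int\hat F_i$. Thus
\begin{equation}\label{eq:cross}
a^2\le\sum_ia_i^2+\sum_{i\ne j}\hat a_i\hat a_j.
\end{equation}
Part (i) follows from $\hat a_i\le a_i$, and part (iii) follows from (\ref{eq:lech}).

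{\it Step 3: Part (ii).} Parts (ii) and (iv) are trivial for $k=1$, so let $k\ge2$. Put $\Phi=F_2\ic\cdots\ic F_k$ and $b=\sigma-a_1$. By (i), $\int\Phi\le b^2$. Let $[t]$ be the largest abscissa of a corner of $F_1$ that is at most $t$, so that $F_1([t])=F_1(t)$. Then
\[(F_1\ic\Phi)(t)\le F_1(t)+\Phi(t-[t]).\]
There are at most $w$ intervals on which $[t]$ is constant. Integrating over each of them gives $a^2\le a_1^2+wb^2$.

{\it Step 4: Part (iv).} If $a_1\le\sigma/2$, then $\sum_ia_i^2\le\sigma^2/2$, and (iii) gives $a\le(1-1/(4w))\sigma$. If $\eta=0$, use (i). So assume that $a_1>\sigma/2$ and $b=\eta a_1>0$. Define $r\in[0,1]$ and $\epsilon$ by
\[\int\hat\Phi=(1-r)b^2,\qquad\epsilon=\min\Big\{1,\frac1{16w\eta}\Big\}.\]
Then $\int(\Phi-\hat\Phi)\le rb^2$. We prove one bound that is useful for large $r$ and another that is useful for small $r$. The first is (\ref{eq:cross}) applied to $F_1$ and $\Phi$:
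\begin{equation}\label{eq:A}
a^2\le a_1^2+b^2+2a_1b\sqrt{1-r}\le\sigma^2-ra_1b.
\end{equation}

For the second, write $t=v+s$ with $v=a_1t/\sigma$ and $s=bt/\sigma=\eta v$. Then
\[(F_1\ic\Phi)(t)\le F_1(v)+\Phi(s+v-[v]).\]
Let $\mathcal B$ be the set of $s>0$ for which $v-[v]<\epsilon s$. Outside $\mathcal B$ the last term is at most $\Phi((1+\epsilon)s)$, and on $\mathcal B$ it is at most $\Phi(s)$. Integrating over $t$ gives
\begin{equation}\label{eq:split}
a^2\le a_1\sigma+\frac\sigma b\left(\frac{b^2}{1+\epsilon}+\int_{\mathcal B}\big(\Phi(s)-\Phi((1+\epsilon)s)\big)\,ds\right).
\end{equation}
If $s\in\mathcal B$, then $0<[v]\le v<[v]/(1-\epsilon\eta)$. Since $\epsilon\eta\le1/2$ and $[v]$ takes at most $w$ values,
\[\int_{\mathcal B}\frac{ds}s\le w\log\frac1{1-\epsilon\eta}\le2w\epsilon\eta.\]
Let $\hat\Phi'$ denote the right derivative. The graph of $\hat\Phi$ lies above its tangent at $s$, so $s^2|\hat\Phi'(s)|/2\le\int\hat\Phi\le b^2$. By convexity,
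\[\hat\Phi(s)-\hat\Phi((1+\epsilon)s)\le\epsilon s|\hat\Phi'(s)|\le\frac{2\epsilon b^2}{s}.\]
As $\Phi\ge\hat\Phi$, the integral in (\ref{eq:split}) is at most
\[\int(\Phi-\hat\Phi)+2\epsilon b^2\int_{\mathcal B}\frac{ds}s\le(r+4w\eta\epsilon^2)b^2\le\Big(r+\frac\epsilon4\Big)b^2.\]
Using $1/(1+\epsilon)\le1-\epsilon/2$ in (\ref{eq:split}), we obtain
\begin{equation}\label{eq:B}
a^2\le\sigma^2-\Big(\frac\epsilon4-r\Big)\sigma b.
\end{equation}

Use (\ref{eq:A}) if $r\ge\epsilon/8$ and (\ref{eq:B}) otherwise. In both cases
\[a^2\le\sigma^2-\frac{\epsilon a_1b}{8}\le\Big(1-\frac{\epsilon\eta}{32}\Big)\sigma^2,\]
because $a_1b=\eta a_1^2\ge\eta\sigma^2/4$. Hence $a\le(1-\epsilon\eta/64)\sigma$. Since $\epsilon\eta\ge\min\{\eta,1/w\}/16$, part (iv) follows.
\end{IEEEproof}

\end{document}
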